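\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{On Einstein, Almost-K\"ahler $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Nijenhuis tensor of a complete almost-K\"ahler $4$-manifold
with $J$-invariant Ricci tensor is bounded pointwise by a lower bound for the
Ricci curvature, with an explicit universal constant. In the Einstein case,
either the structure is K\"ahler, or $s<0$ and $s^*\leq \frac59|s|$ everywhere.
We also obtain interior estimates for the Nijenhuis tensor and for $W^+$ that
require no hypothesis on volume or energy. Finally, we characterize the
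Hermitian Einstein metrics of positive scalar curvature by an inequality on a
harmonic $2$-form $\omega$ which allows $W^+(\omega,\omega)$ to change sign.
\end{abstract}

\section{Introduction}

An Einstein metric on a compact $4$-manifold may be compatible with an
integrable complex structure, or with a closed $2$-form. The first situation is
completely understood. LeBrun \cite{leb12} proved that a Hermitian Einstein
metric on a compact complex surface is K\"ahler-Einstein, or homothetic to the
Page metric, or homothetic to the metric of \cite{clw}.

Much less is known in the second situation. An almost-Hermitian manifold
$(M,g,J)$ is {\em almost-K\"ahler} if $\omega=g(J\cdot,\cdot)$ is closed. The
failure of $J$ to be integrable is then measured by
$$|D\omega|^2=s^*-s,$$
where $D$ is the Levi-Civita connection, $s$ is the scalar curvature, and $s^*$
is the star-scalar curvature. Goldberg \cite{gold} conjectured that a compact
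almost-K\"ahler Einstein manifold is K\"ahler. Sekigawa \cite{sek} proved this
when $s\geq0$, and Dr\u{a}ghici \cite{dra} extended his argument to non-negative
$J$-invariant Ricci tensors. For $s<0$ the conjecture is known only under
additional hypotheses \cite{survey,arm,kirch}. Sekigawa's formula still gives
integral bounds on $s^*-s$ in this case \cite{cf}. However, its local version
\cite{adm} contains a divergence term involving a derivative of the curvature,
so the maximum principle does not apply to it.

The main result of this article is that a pointwise bound holds nonetheless.

\begin{main}\label{global}
Let $(M,g,J,\omega)$ be a complete almost-K\"ahler $4$-manifold whose Ricci
tensor $r$ is $J$-invariant and satisfies $r\geq-\Lambda g$ for a constant
$\Lambda\geq0$. Then
$$|D\omega|^2\leq\tfrac{56}{9}\Lambda$$
everywhere. In particular, if $g$ is Einstein, then either
\begin{itemize}
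\item $s\geq0$, and $(M,g,J)$ is K\"ahler; or
\item $s<0$, and $s\leq s^*\leq\frac59|s|$ at every point.
\end{itemize}
\end{main}

Nothing is assumed about the full curvature tensor or the growth of volume.
Taking $\Lambda=0$ shows that every complete Ricci-flat almost-K\"ahler
$4$-manifold is K\"ahler. Ghosh \cite{ghosh} recently proved this for ALE
spaces, and the example of Nurowski and Przanowski \cite{np} shows that
completeness is needed. When $\Lambda>0$ the constant cannot be replaced by
zero, because there is a homogeneous non-K\"ahler example with $J$-invariant
Ricci tensor \cite{aad}.

The estimate has a local form.

\begin{main}\label{local}
There is a universal constant $C$ with the following property. Let
$(M,g,J,\omega)$ be an almost-K\"ahler $4$-manifold with $J$-invariant Ricci
tensor $r\geq-\Lambda g$, where $\Lambda\geq 0$, and suppose that the ball
$B(p,R)$ has compact closure. Then
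$$|D\omega|^2(p)\leq C(R^{-2}+\Lambda).$$
If $g$ is Einstein, then also $|W^+|(p)\leq C(R^{-2}+|s|)$.
\end{main}

Thus every complete almost-K\"ahler Einstein $4$-manifold satisfies
$|W^+|\leq C|s|$, and only $W^-$ can blow up along a sequence of such metrics
with bounded $s$. By contrast, the $\varepsilon$-regularity theorem of Cheeger
and Tian \cite{ct} for general Einstein metrics requires the $L^2$-norm of the
curvature to be small.

Hermitian Einstein metrics are in general only {\em conformal} to K\"ahler
metrics. It is therefore natural to consider Einstein metrics $h$ that are
conformal to almost-K\"ahler ones, or equivalently that carry a nowhere-zero
self-dual harmonic $2$-form $\omega$. LeBrun \cite{leb15} proved that such a
metric is conformally K\"ahler if $W^+(\omega,\omega)>0$ everywhere. Related
criteria involving only $W^+$ are due to Wu \cite{wu} and to Catino and Dameno
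\cite{cd}. Such criteria have gained interest since the discovery of positive
Einstein metrics that are not Hermitian \cite{bl,ls,oz}. We show that
$W^+(\omega,\omega)$ may be allowed to become negative wherever $|\omega|$
varies slowly.

\begin{main}\label{conformal}
Let $(M,h)$ be a compact oriented Einstein $4$-manifold with $s>0$. Then $h$ is
Hermitian for an orientation-compatible complex structure if and only if there
are a nowhere-zero self-dual harmonic $2$-form $\omega$ and a constant
$\kappa>0$ such that
\begin{equation}\label{hyp}
W^+(\omega,\omega)\geq\kappa\Big(\big|d|\omega|\big|^2-\frac{s}{16}|\omega|^2\Big)
\end{equation}
everywhere. Moreover, if some self-dual harmonic $2$-form $\omega\not\equiv0$
satisfies $\big|d|\omega|\big|^2\leq\frac{s}{16}|\omega|^2$ wherever
$\omega\neq 0$, then $h$ is Hermitian.
\end{main}

LeBrun's hypothesis implies (\ref{hyp}) for small $\kappa$. The last assertion
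involves no hypothesis on the Weyl curvature, and it reduces to Sekigawa's
theorem when $|\omega|$ is constant. A gradient condition of this kind was used
for a different purpose by B\"ar \cite{baer}.

These results fall short of the two questions that motivate them. They do not
prove the Goldberg conjecture, and they do not decide whether (\ref{hyp}) can be
dropped altogether. Nor does Theorem \ref{global} reach the inequality $s^*<0$,
under which LeBrun \cite{leb05} proved that $M$ is minimal.

Our approach is to play two identities against each other. When the Ricci tensor
is $J$-invariant, the Nijenhuis tensor satisfies an overdetermined first-order
equation. The compatibility condition of this equation says that a certain
vector field is divergence-free. This condition and the Bochner formula contain
the same troublesome derivative of curvature. The known local formula
\cite{adm,arm} is one linear combination of the two, whereas we use combinations
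in which that derivative cancels. For Theorem \ref{conformal}, the Bochner
formulas are instead combined with the following identity of LeBrun
\cite[\S2]{leb15}.

\begin{prop}\label{lebrun}
Let $(M,g,\omega)$ be a compact almost-K\"ahler $4$-manifold, and suppose that
$e^{-2t}g$ is Einstein for some function $t$. Then, with respect to $g$,
$$\int_M\Big(8|W^+|^2-4|W^+(\omega)^\perp|^2-s\,W^+(\omega,\omega)\Big)e^{-t}d\mu=0,$$
where $\perp$ denotes the component orthogonal to $\omega$.
\end{prop}

\section{The structure equations}

In this section $(M,g,J,\omega)$ is any almost-K\"ahler $4$-manifold. Let
$\nabla=D-\frac12J(DJ)$ be its canonical Hermitian connection. Choose a local
unitary $(1,0)$-coframe $\theta^1,\theta^2$ with dual frame $e_1,e_2$, so that
$\omega=i\,\theta^a\wedge\bar\theta^a$. Repeated indices are summed. We write
$\theta^{12}=\theta^1\wedge\theta^2$, and $\epsilon_{jk}$ is alternating with
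$\epsilon_{12}=1$. The torsion of $\nabla$ has type $(0,2)$, so
\begin{equation}\label{structure}
d\theta^a+\varpi^a_b\wedge\theta^b=\bar\eta_a\,\bar\theta^{12}.
\end{equation}
Here $\eta=\eta_a\theta^a$ is a $(1,0)$-form with values in the canonical bundle
$K$. It is the Nijenhuis tensor, up to a constant. Put
$$u=\eta_a\bar\eta_a,\qquad M_{ik}=\nabla_i\eta_k,\qquad N_{jk}=\nabla_{\bar j}\eta_k,
\qquad\Psi=M_{12}-M_{21},\qquad f=\tfrac12N_{kk}.$$

\begin{lem}\label{weyl}
Let $\alpha=\frac12W^+(\omega,\omega)$. Then $|D\omega|^2=8u$, and
$$\alpha=\frac s6+2u,\qquad|W^+(\omega)^\perp|^2=8|f|^2,\qquad
|W^+|^2=\tfrac32\alpha^2+8|f|^2+2|\Psi|^2.$$
The Ricci tensor is $J$-invariant if and only if $N_{jk}=f\delta_{jk}$.
\end{lem}

\begin{proof}
We have $D\theta^{12}=-\varpi^a_a\otimes\theta^{12}+b\otimes\omega$ for some
$1$-form $b$. Skew-symmetrizing and comparing with (\ref{structure}) gives
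$b=i\bar\eta_j\bar\theta^j$. Hence
\begin{equation}\label{Domega}
D\omega=2i\,\eta\otimes\theta^{12}-2i\,\bar\eta\otimes\bar\theta^{12},
\end{equation}
and $|D\omega|^2=8u$. The formula for $\alpha$ is the Weitzenb\"ock formula
$W^+(\omega,\omega)=\frac s3+\frac12|D\omega|^2$ for the harmonic form $\omega$.

Differentiating (\ref{Domega}), we find that the curvature of $\Lambda^+$,
applied to $\omega$, has $\theta^{12}$-component $2i\,d^\nabla\eta$. This
component is also $\pm2i\,\mathcal R(\bar\theta^{12})$, where $\mathcal R$ is
the curvature operator. Therefore
$$\pm\mathcal R(\bar\theta^{12})=d^\nabla\eta
=\Psi\,\theta^{12}-N_{jk}\,\theta^k\wedge\bar\theta^j+u\,\bar\theta^{12}.$$
The anti-self-dual part of the left side is the $J$-anti-invariant Ricci
curvature, while that of the right side is given by the trace-free part of $N$.
This proves the last claim. The self-dual part of the right side is
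$\Psi\theta^{12}+if\omega+u\bar\theta^{12}$. So
$|W^+(\omega)^\perp|^2=8|f|^2$, and the trace-free part of the block of $W^+$ on
$\omega^\perp$ has eigenvalues $\pm|\Psi|$. The formula for $|W^+|^2$ follows.
\end{proof}

Next, write the curvature of $\nabla$ as $\Theta^a_b$, and denote its
$(1,1)$-part by $R^a_{bi\bar j}\theta^i\wedge\bar\theta^j$ and its $(0,2)$-part
by $Q^a_b\bar\theta^{12}$. Set
$$\gamma_{i\bar j}=R^a_{ai\bar j},\qquad r_{i\bar j}=r(e_i,\bar e_j),\qquad
S=r_{a\bar a}=\frac s2,\qquad\rho=r_{i\bar j}\bar\eta_i\eta_j .$$

\begin{lem}\label{curv}
We have $Q^a_b=\overline{N_{ba}}$ and
$\gamma_{i\bar j}=r_{i\bar j}+2(u\delta_{ij}-\eta_i\bar\eta_j)$. Moreover,
\begin{align*}
\nabla_{\bar i}M_{ik}&=\nabla_iN_{ik}+r_{k\bar a}\eta_a+(S+3u)\eta_k,\\
\nabla_{\bar k}M_{ik}&=2\nabla_if+2r_{i\bar a}\eta_a .
\end{align*}
\end{lem}

\begin{proof}
The connections $\nabla$ and $D$ agree on $\Lambda^-$. The trace-free part of
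$\Theta$ is therefore the same linear function of $W^-$ and $r$ as on a K\"ahler
surface:
\begin{equation}\label{decomp}
R^a_{bi\bar j}=\mathcal W^a_{bi\bar j}
+\tfrac S6\big(\delta_{ai}\delta_{bj}-\tfrac12\delta_{ab}\delta_{ij}\big)
+\tfrac12\delta_{ij}\big(r_{b\bar a}-\tfrac S2\delta_{ab}\big)
+\tfrac12\delta_{ab}\gamma_{i\bar j}.
\end{equation}
Here $\mathcal W$ represents $W^-$. It is trace-free, and symmetric in $b$ and
$i$. The exterior derivative of (\ref{structure}) is
$$\Theta^a_b\wedge\theta^b=\overline{N_{ba}}\,\theta^b\wedge\bar\theta^{12}
+\bar\eta_a\,\theta^{12}\wedge(\eta_1\bar\theta^2-\eta_2\bar\theta^1).$$
The $(1,2)$-part of this equation gives $Q$, and the $(2,1)$-part gives
$\epsilon_{ib}R^a_{bi\bar j}=\bar\eta_a\epsilon_{jk}\eta_k$. Substituting
(\ref{decomp}) into the latter yields the formula for $\gamma$. With
$\tau_{i\bar j}=u\delta_{ij}-\eta_i\bar\eta_j$, it follows that
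$$R^a_{ki\bar i}=r_{k\bar a}+u\delta_{ak},\qquad
R^a_{ki\bar k}=r_{i\bar a}+\tau_{i\bar a}.$$
Since the torsion has no $(1,1)$-part, the Ricci identity for $\eta$ reads
$$\nabla_{\bar j}M_{ik}=\nabla_iN_{jk}+R^a_{ki\bar j}\eta_a+\gamma_{i\bar j}\eta_k .$$
Take its traces over $i=j$ and over $j=k$, and use $\tau_{i\bar a}\eta_a=0$.
\end{proof}

For a $(1,0)$-form $V$, put $|V|^2=V_i\overline{V_i}$ and
$\dv V=\re\nabla_{\bar i}V_i$. The torsion of $\nabla$ is trace-free, so $\dv V$
is the Riemannian divergence of $\re V$. For a real function $\psi$ we have
$|d\psi|^2=2|\partial\psi|^2$. Consider the four $(1,0)$-forms
$$A_i=\bar\eta_kM_{ik},\qquad B_i=\overline{N_{ik}}\,\eta_k,\qquad
E_i=\bar\eta_kM_{ki},\qquad G_i=\bar f\eta_i ,$$
and note that $\partial u=A+B$. Put $P=\re(\bar\eta_i\nabla_if)$ and
$P'=\re(\bar\eta_k\nabla_iN_{ik})$. Since
$M_{ik}\overline{M_{ki}}=|M|^2-|\Psi|^2$, Lemma \ref{curv} gives
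\begin{equation}\label{four}
\begin{aligned}
\dv A&=|M|^2+P'+\rho+Su+3u^2,&\qquad\dv B&=|N|^2+P',\\
\dv E&=|M|^2-|\Psi|^2+2P+2\rho,&\dv G&=2|f|^2+P .
\end{aligned}
\end{equation}

\section{The case of $J$-invariant Ricci curvature}

We now assume that $r$ is $J$-invariant and that $r\geq-\Lambda g$. By Lemma
\ref{weyl}, $N_{jk}=f\delta_{jk}$. Hence $B=G$ and $P'=P$, and
\begin{equation}\label{bochner}
\dv\partial u=|M|^2+2|f|^2+2P+\rho+Su+3u^2 .
\end{equation}
The term $P$ involves a derivative of the curvature. The next lemma allows us to
eliminate it.

\begin{lem}\label{conserve}
The form $Y=E+4G$ is divergence-free. Equivalently,
\begin{equation}\label{constraint}
M_{ik}\overline{M_{ki}}+8|f|^2+6P+2\rho=0 .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{curv}, $Q^a_b=\bar f\delta_{ab}$. The torsion on the pair
$(\bar e_1,\bar e_2)$ is $\bar\eta_ae_a$. The Ricci identities for $\eta$ and
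for the section $f$ of $K$ therefore give
\begin{align*}
(\nabla_{\bar1}\nabla_{\bar2}-\nabla_{\bar2}\nabla_{\bar1})\eta_k&=-3\bar f\eta_k-\bar\eta_aM_{ak},\\
(\nabla_{\bar1}\nabla_{\bar2}-\nabla_{\bar2}\nabla_{\bar1})f&=-2|f|^2-\bar\eta_a\nabla_af .
\end{align*}
The first says that $\epsilon_{jk}\nabla_{\bar j}f=-(E_k+3G_k)$. Applying
$\nabla_{\bar k}$ and using the second, we obtain
$\dv(E+3G)=-(2|f|^2+P)=-\dv G$. Equation (\ref{constraint}) now follows from
(\ref{four}).
\end{proof}

When $M$ is compact, this is already enough to prove Theorem \ref{global}. At a
positive maximum of $u$, choose the coframe so that $\eta_2=0$. Then
$\partial u=0$ means that $M_{21}=0$ and $|M_{11}|=|f|$. Subtracting one third
of (\ref{constraint}) from (\ref{bochner}), we find at this point that
$$0\geq|M_{12}|^2+\tfrac23|M_{22}|^2+\tfrac13\rho+Su+3u^2 ,$$
and so $3u\leq\frac73\Lambda$. Notice that the terms in $|f|^2$ have cancelled
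exactly. Nothing is therefore left to absorb the errors caused by a cut-off
function, and in the non-compact case we must perturb the combination.

\begin{lem}\label{key}
For every real $k\geq9$ and every compactly supported Lipschitz function $\psi$,
$$\int\psi^2\Big(\frac{4}{9k}\big|d\,u^{k/2}\big|^2+3u^{k+1}\Big)d\mu
\leq\int\Big(\frac73\Lambda\psi^2+\frac{12}{\sqrt k}|d\psi|^2\Big)u^k\,d\mu .$$
\end{lem}

\begin{proof}
Put
$$\varepsilon=\frac1{2\sqrt k}\leq\frac16,\qquad\vartheta=\frac13+\varepsilon,\qquad
\beta=-2\varepsilon+\frac{2(1-\vartheta)}{3(k-1)}.$$
Then $-2\varepsilon\leq\beta\leq0$. Consider the $C^1$ form
$$V=u^{k-1}\big(\partial u+6\varepsilon G+\beta Y\big).$$
At a point where $u>0$, choose the coframe so that $\eta=(\sqrt u,0)$, and
define $x,b,c,z$ by
$$\sqrt u\,x=M_{11}+\bar f,\qquad\sqrt u\,b=M_{21},\qquad
\sqrt u\,c=M_{12},\qquad\sqrt u\,z=f.$$
In this coframe,
$$\partial u=u\,(x,b),\qquad G=u\,(\bar z,0),\qquad Y=u\,(x+3\bar z,c).$$

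Compute $\dv V$ from (\ref{four}), (\ref{bochner}) and Lemma \ref{conserve}, and
subtract $\vartheta u^{k-1}$ times (\ref{constraint}). The coefficient of $P$
becomes $2+6\varepsilon-6\vartheta=0$, and we obtain
\begin{align*}
u^{-k}\dv V={}&(1-\vartheta)\big(|x-\bar z|^2+u^{-1}|M_{22}|^2\big)+|b|^2+|c|^2
-2\vartheta\re c\bar b+(4\varepsilon-\tfrac23)|z|^2\\
&+(k-1)\Big[(1+\beta)|x|^2+(6\varepsilon+3\beta)\re xz+|b|^2+\beta\re c\bar b\Big]\\
&+3u+S+(1-2\vartheta)\rho/u .
\end{align*}
By the choice of $\beta$, the terms in $\re xz$ cancel. The coefficient of
$|z|^2$ is $3\varepsilon$, and that of $|x|^2$ is at least
$\frac12+\frac23(k-1)\geq\frac49k$. The coefficient of $\re c\bar b$ is
$-(\sqrt k+\frac29+\frac23\varepsilon)$, whose absolute value is at most
$\frac{10}9\sqrt k$. This term is therefore at least $-\frac59(k|b|^2+|c|^2)$.
Finally, $0\leq1-2\vartheta\leq\frac13$, so
$S+(1-2\vartheta)\rho/u\geq-\frac73\Lambda$. Hence
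\begin{equation}\label{divV}
\dv V\geq u^k\Big(F+3u-\frac73\Lambda\Big),\qquad
F:=\frac49\big(k|x|^2+k|b|^2+|c|^2\big)+3\varepsilon|z|^2 .
\end{equation}

On the other hand, $|1+\beta|\leq1$ and $|6\varepsilon+3\beta|\leq6\varepsilon$,
so
$$u^{-2k}|V|^2\leq2|x|^2+2|b|^2+8\varepsilon^2|c|^2+72\varepsilon^2|z|^2
\leq\frac{12}{\sqrt k}F .$$
Consequently,
$$|V|\,|\partial(\psi^2)|\leq\frac12\psi^2u^kF+\frac{12}{\sqrt k}|d\psi|^2u^k .$$
Both $V$ and $\dv V$ vanish where $u=0$. Multiply (\ref{divV}) by $\psi^2$ and
integrate by parts. The lemma follows because
$|d\,u^{k/2}|^2=\frac{k^2}2u^k(|x|^2+|b|^2)\leq\frac{9k}8u^kF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Fix $p\in M$ and $R\geq1$. Let $\chi$ be a Lipschitz function with values in
$[0,1]$ which equals $1$ on $B(p,R)$, vanishes outside $B(p,2R)$, and satisfies
$|d\chi|\leq1/R$. Apply Lemma \ref{key} with $\psi=\chi^{k+1}$. For $v=\chi^2u$,
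this gives
$$\int v^{k+1}d\mu\leq\Big(\frac79\Lambda+\frac{4(k+1)^2}{\sqrt k\,R^2}\Big)\int v^k\,d\mu .$$
By H\"older's inequality,
$$\|u\|_{L^{k+1}(B(p,1))}\leq\Big(\frac79\Lambda+\frac{4(k+1)^2}{\sqrt k\,R^2}\Big)
\big(\Vol B(p,2R)\big)^{1/(k+1)} .$$
Now take $R=k^{7/8}$ and let $k\to\infty$. The second term in the bracket is
$O(k^{-1/4})$. By Bishop's inequality the volume grows at most exponentially in
$R$, so the last factor tends to $1$. Thus $u(p)\leq\frac79\Lambda$, which is to
say that $|D\omega|^2\leq\frac{56}9\Lambda$.

If $g$ is Einstein, take $\Lambda=\max(-s/4,0)$. For $s\geq0$ we get
$D\omega=0$. For $s<0$ we get $s^*-s\leq\frac{14}9|s|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Below, $C$ denotes various universal constants. After decreasing $R$, we may
assume that $R^2\Lambda\leq1$. Every ball $\mathsf B=B(p,\ell)$ with
$\ell\leq R/10$ then satisfies volume doubling, and also the Sobolev inequality
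\cite{sc}
\begin{equation}\label{sobolev}
\Big(\fint_{\mathsf B}\varphi^4\Big)^{1/2}\leq
C\fint_{\mathsf B}\big(\ell^2|d\varphi|^2+\varphi^2\big)
\end{equation}
for all $\varphi$ with compact support in $\mathsf B$.

The computation in the previous proof, with $k=9$ and a cut-off supported in
$B(p,R/10)$, gives
$$\Big(\fint_{B(p,R/20)}u^{10}\Big)^{1/10}\leq CR^{-2}.$$
For every $k\geq10$, Lemma \ref{key} also gives
$$\int\big|d(\psi u^{k/2})\big|^2\leq Ck\int\big(R^{-2}\psi^2+|d\psi|^2\big)u^k .$$
Moser iteration with (\ref{sobolev}), over the exponents $k=10\cdot2^j$, now
shows that $u(p)\leq CR^{-2}$. This is the first assertion.

Suppose next that $g$ is Einstein. We may assume that $R^2|s|\leq1$. The first
assertion then gives $u\leq CR^{-2}$ on $B(p,R/2)$. By (\ref{four}) and
(\ref{bochner}),
$$\dv(\partial u-E)=|\Psi|^2+2|f|^2+\Big(\frac s4+3u\Big)u,$$
which is the local form of Sekigawa's formula. Moreover,
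$|\partial u-E|\leq(|\Psi|+|f|)\sqrt u$. Let $\ell=\delta R$ with
$\delta\leq1/20$. Integrating against the square of a cut-off supported in
$B(p,2\ell)$ gives
$$\fint_{B(p,\ell)}\big(|\Psi|^2+|f|^2\big)\leq C\ell^{-2}R^{-2}.$$
Lemma \ref{weyl} therefore yields
$$\ell^4\fint_{B(p,\ell)}|W^+|^2\leq C\delta^2 .$$
On an Einstein $4$-manifold, the function $w=|W^+|$ weakly satisfies
$\Delta w\geq-C(|s|+w)w$, where $\Delta$ is the trace of the Hessian. If
$\delta$ is a sufficiently small universal constant, the standard
$\varepsilon$-regularity argument for this inequality (see \cite{and}), with
(\ref{sobolev}) as the Sobolev inequality, gives $w(p)\leq C\ell^{-2}$. This is
the second assertion.
\end{proof}

We record a consequence for pseudo-holomorphic curves. The Goldberg conjecture
predicts that there are none with $c_1>0$ when $s<0$. Theorem \ref{global} shows
that there are at least no small ones.

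\begin{cor}
Let $(M,g,J,\omega)$ be a complete almost-K\"ahler Einstein $4$-manifold with
$s<0$. Then every closed $J$-holomorphic curve $\Sigma$ satisfies
$$c_1\cdot[\Sigma]\leq\frac{5|s|}{72\pi}\,{\rm Area}(\Sigma).$$
In particular, every $J$-holomorphic sphere of self-intersection $-1$ that is
embedded in $M$ has area at least $72\pi/(5|s|)$.
\end{cor}

\begin{proof}
The form $i\Theta^a_a$ represents $2\pi c_1$, and only its $(1,1)$-part
contributes on $\Sigma$. By Lemma \ref{curv} and Theorem \ref{global}, the
eigenvalues of $\gamma_{i\bar j}$ are at most $\frac s4+2u\leq\frac5{36}|s|$.
\end{proof}

\section{The case of a variable conformal factor}

Let $(M,h)$ be a compact oriented Einstein $4$-manifold with Ricci tensor
$\lambda h$, and let $\omega$ be a nowhere-zero self-dual harmonic $2$-form.
Write $|\omega|_h=\sqrt2\,e^{2t}$. Then $g=e^{2t}h$ is almost-K\"ahler with form
$\omega$, and all unmarked quantities in this section refer to $g$. Its Ricci
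tensor need not be $J$-invariant. Put
$$L=\lambda e^{-2t},\qquad\nu=|\partial t|,\qquad
\langle\varphi\rangle=\int_M\varphi\,e^{-t}d\mu .$$
By Lemma \ref{weyl}, Proposition \ref{lebrun} takes the form
\begin{equation}\label{one}
\Big\langle|\Psi|^2+2|f|^2+\frac32\alpha u\Big\rangle=0,
\qquad\mbox{where}\quad\frac32\alpha=\frac S2+3u .
\end{equation}
The following estimate provides a substitute for the positivity of $\alpha$.

\begin{prop}\label{estimate}
Under the above assumptions,
$$\big\langle(6L-187\nu^2)u+12u^2\big\rangle\leq0 .$$
\end{prop}

\begin{proof}
By (\ref{Domega}), the Hessians of $t$ with respect to $D$ and $\nabla$ have the
same $(1,1)$-part $t_{i\bar j}$. The transformation law for the Ricci tensor
therefore gives
$$r_{i\bar j}=\big(L-2t_{k\bar k}+4\nu^2\big)\delta_{ij}-2t_{i\bar j}-2t_it_{\bar j},
\qquad S=2L-6t_{k\bar k}+6\nu^2 .$$
At each point choose the coframe so that $\partial t=(\nu,0)$. Put
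$x_k=\nu\eta_k$, and
$$\Pi=\re\,(M_{1k}+N_{1k})\bar x_k,\qquad
\Xi=\re\,(M_{k1}\bar x_k+2f\bar x_1).$$
These expressions do not depend on the choice of such a coframe.

Every $(1,0)$-form $V$ satisfies
$\langle\dv V\rangle=\langle\nu\re V_1\rangle$. Applying this to
$V=u\,\partial t$ and to $V_j=t_i\bar\eta_i\eta_j$, we find
$$\langle u\,t_{k\bar k}\rangle=\big\langle|x_1|^2+|x_2|^2-\Pi\big\rangle,\qquad
\langle t_{i\bar j}\bar\eta_i\eta_j\rangle=\big\langle|x_1|^2-\Xi\big\rangle .$$
With $X=|x_2|^2-|x_1|^2$, it follows that
$$\langle Su\rangle=\langle2Lu+6\Pi\rangle,\qquad
\langle\rho\rangle=\langle Lu+2\Pi+2\Xi+2X\rangle .$$
Substitute these into (\ref{one}), and into the identities obtained from
(\ref{four}) by taking $V=A-B$ and $V=E-2G$. The terms $P$ and $P'$ cancel, and
we get
\begin{align*}
0&=\big\langle|\Psi|^2+2|f|^2+Lu+3u^2+3\Pi\big\rangle,\\
0&=\big\langle|M|^2-|N|^2+3Lu+3u^2+8\Pi+2\Xi+2X-\re(M_{1k}-N_{1k})\bar x_k\big\rangle,\\
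0&=\big\langle|M|^2-|\Psi|^2-4|f|^2+2Lu+4\Pi+4\Xi+4X-\re(M_{k1}\bar x_k-2f\bar x_1)\big\rangle .
\end{align*}
Adding these with coefficients $5$, $-1$ and $2$ gives
$\langle6Lu+12u^2+H\rangle=0$, where
\begin{align*}
H={}&|M|^2+3|\Psi|^2+|N|^2+2|f|^2+6X\\
&+\re\big[(16M_{1k}+14N_{1k}+4M_{k1})\bar x_k+16f\bar x_1\big].
\end{align*}

It remains to complete squares. Discard the non-negative terms $3|\Psi|^2$,
$|M_{22}|^2$ and $|N_{21}|^2$, and write $N_{11}=f+n$ and $N_{22}=f-n$. The
remaining terms split into two groups. The first is
$$|M_{11}|^2+4|f|^2+2|n|^2+\re\,(20M_{11}+30f+14n)\bar x_1-6|x_1|^2,$$
which is at least
$-(100+\frac{225}4+\frac{49}2+6)|x_1|^2\geq-187|x_1|^2$. The second is
$$|M_{12}|^2+|M_{21}|^2+|N_{12}|^2+\re\,(16M_{12}+4M_{21}+14N_{12})\bar x_2+6|x_2|^2,$$
which is at least $-111|x_2|^2$. Thus $H\geq-187\nu^2u$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conformal}]
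The quantities of $h$ are related to those of $g$ by
$$\frac{W^+_h(\omega,\omega)}{|\omega|_h^2}=e^{2t}\alpha,\qquad
\frac{\big|d|\omega|_h\big|_h^2}{|\omega|_h^2}=8e^{2t}\nu^2,\qquad
s_h=4e^{2t}L .$$
So (\ref{hyp}) says that $\alpha\geq\frac\kappa4(32\nu^2-L)$. Since
$187<6\cdot32$, Proposition \ref{estimate} implies that
\begin{equation}\label{last}
2\langle u^2\rangle\leq\big\langle(32\nu^2-L)u\big\rangle .
\end{equation}
Hence $\langle\alpha u\rangle\geq\frac\kappa2\langle u^2\rangle$. But
(\ref{one}) shows that $\langle\alpha u\rangle\leq0$. Therefore $u\equiv0$, the
metric $g$ is K\"ahler, and $h$ is Hermitian.

Conversely, suppose that $h$ is Hermitian. By \cite[Proposition 1]{leb12}, $h$
is conformal to a K\"ahler metric of positive scalar curvature. The K\"ahler
form $\omega$ of this metric is self-dual, harmonic and nowhere zero, and it
satisfies $W^+(\omega,\omega)>0$. Since $M$ is compact, (\ref{hyp}) holds for
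all sufficiently small $\kappa$.

Finally, suppose that $\omega\not\equiv0$ satisfies the gradient bound in the
last assertion. Then $\log|\omega|$ has bounded gradient where it is defined, so
$\omega$ has no zeros. The bound says that $32\nu^2\leq L$, and (\ref{last})
again forces $u\equiv0$.
\end{proof}

By \cite[Theorem A]{leb12}, every metric satisfying either hypothesis of Theorem
\ref{conformal} is consequently K\"ahler-Einstein, or is homothetic to the Page
metric or to the metric of \cite{clw}.

\begin{thebibliography}{99}

\bibitem{and}
{\sc M.~T. Anderson}, {\em Ricci curvature bounds and Einstein metrics on
compact manifolds}, J. Amer. Math. Soc., 2 (1989), pp.~455--490.

\bibitem{aad}
{\sc V.~Apostolov, J.~Armstrong, and T.~Dr\u{a}ghici}, {\em Local rigidity of
certain classes of almost K\"ahler 4-manifolds}, Ann. Global Anal. Geom., 21
(2002), pp.~151--176.

\bibitem{survey}
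{\sc V.~Apostolov and T.~Dr\u{a}ghici}, {\em The curvature and the integrability
of almost-K\"ahler manifolds: a survey}, Fields Inst. Commun., 35 (2003),
pp.~25--53.

\bibitem{adm}
{\sc V.~Apostolov, T.~Dr\u{a}ghici, and A.~Moroianu}, {\em A splitting theorem
for K\"ahler manifolds whose Ricci tensors have constant eigenvalues}, Internat.
J. Math., 12 (2001), pp.~769--789.

\bibitem{arm}
{\sc J.~Armstrong}, {\em An ansatz for almost-K\"ahler, Einstein 4-manifolds},
J. Reine Angew. Math., 542 (2002), pp.~53--84.

\bibitem{baer}
{\sc C.~B\"ar}, {\em Geometrically formal 4-manifolds with nonnegative sectional
curvature}, Comm. Anal. Geom., 23 (2015), pp.~479--497.

\bibitem{bl}
{\sc K.~Broder and R.~A. Lafuente}, {\em $T^2$-invariant Einstein metrics on
closed 4-manifolds}, arXiv:2610.18219.

\bibitem{cd}
{\sc G.~Catino and D.~Dameno}, {\em Conformal K\"ahler rigidity of Einstein
four-manifolds}, arXiv:2607.21538.

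\bibitem{ct}
{\sc J.~Cheeger and G.~Tian}, {\em Curvature and injectivity radius estimates
for Einstein 4-manifolds}, J. Amer. Math. Soc., 19 (2006), pp.~487--525.

\bibitem{clw}
{\sc X.~X. Chen, C.~LeBrun, and B.~Weber}, {\em On conformally K\"ahler,
Einstein manifolds}, J. Amer. Math. Soc., 21 (2008), pp.~1137--1168.

\bibitem{cf}
{\sc D.~Conti and M.~Fern\'andez}, {\em Einstein almost cok\"ahler manifolds},
arXiv:1409.4437.

\bibitem{dra}
{\sc T.~Dr\u{a}ghici}, {\em On some 4-dimensional almost K\"ahler manifolds},
Kodai Math. J., 18 (1995), pp.~156--168.

\bibitem{ghosh}
{\sc P.~Ghosh}, {\em Mass and rigidity in almost K\"ahler geometry},
arXiv:2603.08627.

\bibitem{gold}
{\sc S.~I. Goldberg}, {\em Integrability of almost Kaehler manifolds}, Proc.
Amer. Math. Soc., 21 (1969), pp.~96--100.

\bibitem{kirch}
{\sc K.-D. Kirchberg}, {\em Some integrability conditions for almost K\"ahler
manifolds}, arXiv:math/0304092.

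\bibitem{leb05}
{\sc C.~LeBrun}, {\em Einstein metrics, symplectic minimality, and
pseudo-holomorphic curves}, Ann. Global Anal. Geom., 28 (2005), pp.~157--177.

\bibitem{leb12}
{\sc C.~LeBrun}, {\em On Einstein, Hermitian 4-manifolds}, J. Differential
Geom., 90 (2012), pp.~277--302.

\bibitem{leb15}
{\sc C.~LeBrun}, {\em Einstein metrics, harmonic forms, and symplectic
four-manifolds}, Ann. Global Anal. Geom., 48 (2015), pp.~75--85.

\bibitem{ls}
{\sc M.~Li and S.~Sun}, {\em Compact toric Einstein four-manifolds},
arXiv:2610.10425.

\bibitem{np}
{\sc P.~Nurowski and M.~Przanowski}, {\em A four-dimensional example of a Ricci
flat metric admitting almost-K\"ahler non-K\"ahler structure}, Classical Quantum
Gravity, 16 (1999), pp.~L9--L13.

\bibitem{oz}
{\sc T.~Ozuch}, {\em Positive Einstein metrics on infinitely many
four-manifolds}, arXiv:2610.08052.

\bibitem{sc}
{\sc L.~Saloff-Coste}, {\em Uniformly elliptic operators on Riemannian
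manifolds}, J. Differential Geom., 36 (1992), pp.~417--450.

\bibitem{sek}
{\sc K.~Sekigawa}, {\em On some compact Einstein almost K\"ahler manifolds}, J.
Math. Soc. Japan, 39 (1987), pp.~677--684.

\bibitem{wu}
{\sc P.~Wu}, {\em Einstein four-manifolds with self-dual Weyl curvature of
nonnegative determinant}, arXiv:1903.11818.

\end{thebibliography}
\end{document}
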